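\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{mathrsfs}
\usepackage[headings]{fullpage}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{observation}[equation]{Observation}

\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakM}{{\mathfrak M}}
\newcommand{\frakN}{{\mathfrak N}}
\newcommand{\frakQ}{{\mathfrak Q}}
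\newcommand{\ints}{\mathbb{Z}}
\newcommand{\Rees}{\mathscr{R}}
\DeclareMathOperator{\HH}{H}
\def\to{\longrightarrow}

\begin{document}

\title[$F$-rationality of Rees and extended Rees algebras]%
{$F$-rationality of Rees and Extended Rees Algebras: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Results}

An ideal $I$ of a noetherian ring $R$ determines two graded subrings of
$R[t,t^{-1}]$, where $\deg t=1$: the \emph{Rees algebra}
$\Rees_R(I)=R[It]$ and the \emph{extended Rees algebra}
$\Rees'_R(I)=R[It,t^{-1}]$.

The $F$-rationality of these two rings has been compared by N.~Hara,
K.-i.~Watanabe and K.-i.~Yoshida~\cite{HWY} and by M.~Koley and
M.~Kummini~\cite{KK} for ideals primary to the maximal ideal of an
excellent local ring; and by R.~Ajit and H.~Simper~\cite{AS} for ideals of
positive height in an $F$-finite ring. This note gives a short proof of the
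following theorem. The terminology is recalled in
Section~\ref{section:prelims}.

\begin{theorem}
\label{theorem:main}
Suppose that $(R,\frakm)$ is an excellent local domain of characteristic
$p>0$. For every ideal $I\subseteq\frakm$, these two conditions are
equivalent:
\begin{asparaenum}
\item\label{main:ext} $\Rees'_R(I)$ is $F$-rational;
\item\label{main:rees} both $R$ and $\Rees_R(I)$ are $F$-rational.
\end{asparaenum}
\end{theorem}

For $\frakm$-primary $I$, this is the main theorem of Koley and
Kummini~\cite[Theorem~1.1]{KK}. It had been conjectured
in~\cite[Conjecture~4.1]{HWY}, and the implication
\eqref{main:rees}$\implies$\eqref{main:ext} is~\cite[Theorem~4.2]{HWY}. For
$I\neq0$ and $R$ $F$-finite of dimension at least two, it
is~\cite[Theorem~B]{AS}.

The proof in~\cite{KK} has two separate stages. The Cohen-Macaulay property
is transferred by means of the Goto-Shimoda criterion~\cite{GS},
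K.~E.~Smith's theorem that $F$-rational rings are
pseudo-rational~\cite{Smith}, and J.~Lipman's theorem on Rees algebras over
pseudo-rational rings~\cite[Theorem~(5)]{Lipman}. Tight closures are then
compared by means of a reduction of $I$, a presentation of the top local
cohomology of $\Rees_R(I)$ from~\cite[Lemma~2.7]{HWY}, and a parameter test
element common to the three rings. The proof in~\cite{AS} computes the
canonical modules and the test modules of both algebras, using
Hartshorne-Lichtenbaum vanishing and a formula of K.~Schwede and K.~Tucker.

We need none of these tools. Write $\frakM$ and $\frakN$ for the
homogeneous maximal ideals of the two algebras. When $R$ is $F$-rational
and $I\neq0$, the long exact sequence of the inclusion
$\Rees_R(I)\subseteq R[t]$ breaks up into short exact sequences
\[
0\to\HH^{i-1}_\frakm(R)[t]\to\HH^i_\frakN(\Rees'_R(I))\to
\HH^i_\frakM(\Rees_R(I))\to0
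\]
compatible with Frobenius (Proposition~\ref{proposition:sequence}). They
require no hypothesis on either algebra, so those with $i\leq\dim R$
transfer the Cohen-Macaulay property. The one with $i=\dim R+1$ compares
the tight closures of zero. Its maps are linear over $\Rees_R(I)$, and not
only over $R$, which makes test elements unnecessary. Apart from textbook
dimension theory and local cohomology, we quote only the basic properties
of $F$-rational rings in Proposition~\ref{proposition:HH}.

Three ideas come from earlier work. The module $R[t]/\Rees_R(I)$ was
introduced by T.~J.~Puthenpurakal~\cite{Put1}, who also identifies it with
$R[t,t^{-1}]/\Rees'_R(I)$~\cite[3.1]{Put3} and uses it to study the local
cohomology of extended Rees modules~\cite[Section~4]{Put2}. The long exact
sequence breaks up because a Frobenius-stable submodule with non-zero
annihilator must vanish, which is the principle behind~\cite{Smith}.
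Finally, the top local cohomology modules of the two algebras were already
matched in negative degrees in~\cite[Section~3]{KK} and in~\cite{AS}.

Section~\ref{section:prelims} fixes notation and collects background.
The exact sequences are constructed in Section~\ref{section:rees}, and the
theorem is deduced in Section~\ref{section:proof}.

\section{Preliminaries}
\label{section:prelims}

From now on, $(R,\frakm)$ is an excellent local domain of characteristic
$p>0$ and dimension $d$, and $q=p^e$. We take $0\neq I\subseteq\frakm$; for
$I=0$ the two algebras are $R$ and $R[t^{-1}]$, and the theorem is contained
in Lemma~\ref{lemma:polynomial}. Put
\[
\Rees=\Rees_R(I),\qquad \Rees'=\Rees'_R(I),\qquad
\frakM=\frakm\Rees+\Rees_+,\qquad \frakN=\frakM\Rees'+t^{-1}\Rees'.
\]
The rings $\Rees$ and $\Rees'$ are excellent domains with the same fraction
field. The ideals $\frakM$ and $\frakN$ are maximal with residue field
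$R/\frakm$, so both have height $d+1$ by the dimension
formula~\cite[Theorem~15.6]{Mat}.

\subsection*{Local cohomology}
We refer to~\cite[Section~3.5]{BH} for the standard facts.

\begin{observation}
\label{observation:artinian}
Each $\HH^i_\frakM(\Rees)$ is an artinian graded $\Rees$-module. Its
submodules $\HH^i_\frakM(\Rees)_{\geq n}$ form a descending chain with zero
intersection, so they vanish for $n\gg0$.
\end{observation}

\begin{discussion}
\label{discussion:frobenius}
A \emph{Frobenius action} on a graded module $M$ over a $\ints$-graded ring
$S$ of characteristic $p$ is an additive map $F:M\to M$ with
$F(sx)=s^pF(x)$ and $F(M_n)\subseteq M_{pn}$. The rule
$x/s\mapsto F(x)/s^p$ extends $F$ to \v Cech complexes, and so to
$\HH^i_\fraka(M)$ for every finitely generated homogeneous ideal $\fraka$.
This action depends only on $\sqrt\fraka$, since the projection of \v Cech
complexes that forgets a generator commutes with $F$. If the maps in a
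short exact sequence commute with $F$, then so do those in its long exact
sequence of local cohomology.

For example, $\frakM R[t]=\frakm R[t]$, because $I\subseteq\frakm$. Hence
\[
\HH^i_\frakM(R[t])=\HH^i_\frakm(R)[t]:=\bigoplus_{n\geq0}\HH^i_\frakm(R)t^n,
\qquad\text{with}\quad F(\eta t^n)=F(\eta)t^{pn}.
\]
\end{discussion}

\subsection*{$F$-rationality}
Let $J$ be an ideal of a noetherian domain $S$ of characteristic $p$, and
$J^{[q]}$ the ideal generated by the $q$th powers of its elements. The
\emph{tight closure} $J^*$ consists of the $z\in S$ for which some
$0\neq c\in S$ satisfies $cz^q\in J^{[q]}$ for all $q\gg0$. By a
\emph{parameter ideal} of a local ring we mean an ideal generated by a full
system of parameters.

\begin{definition}
An excellent local domain is \emph{$F$-rational} if $J^*=J$ for some
parameter ideal $J$. An excellent domain is \emph{$F$-rational} if its
localizations at maximal ideals are.
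\end{definition}

\begin{proposition}[{\cite[(4.2) and (6.27)]{HH}}]
\label{proposition:HH}
If $S$ is an $F$-rational excellent local domain, then $S$ is
Cohen-Macaulay, $J^*=J$ for every parameter ideal $J$, and $S_\frakp$ is
$F$-rational for every prime ideal $\frakp$.
\end{proposition}

\begin{remark}
\label{remark:criterion}
Let $(S,\frakn)$ be a Cohen-Macaulay excellent local domain with system of
parameters $x_1,\dots,x_r$. Every element of $\HH^r_\frakn(S)$ is a class
$\xi=[z/(x_1\cdots x_r)^l]$, and this class is zero exactly when
$z\in(x_1^l,\dots,x_r^l)$. Thus $cF^e(\xi)=0$ exactly when
$cz^q\in(x_1^l,\dots,x_r^l)^{[q]}$. This gives the usual criterion: $S$ is
$F$-rational if and only if there are no non-zero $c\in S$ and
$\xi\in\HH^r_\frakn(S)$ with $cF^e(\xi)=0$ for all $e\gg0$.
\end{remark}

To apply this criterion to our three rings at once, consider the following
condition on a graded $\Rees$-module $M$ with a Frobenius action:
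\begin{equation}
\label{star}\tag{$*$}
\begin{gathered}
\text{if $0\neq c\in\Rees$ and $\xi\in M$ are homogeneous}\\
\text{and $cF^e(\xi)=0$ for all $e\gg0$, then $\xi=0$.}
\end{gathered}
\end{equation}

\begin{lemma}
\label{lemma:star}
The ring $\Rees_\frakM$ is $F$-rational if and only if it is Cohen-Macaulay
and $\HH^{d+1}_\frakM(\Rees)$ satisfies~\eqref{star}. The same holds for
$\Rees'_\frakN$ and $\HH^{d+1}_\frakN(\Rees')$. If $R$ is $F$-rational,
then $\HH^d_\frakm(R)[t]$ satisfies~\eqref{star}.
\end{lemma}

\begin{proof}
Local cohomology at a maximal ideal is unchanged by localizing at that
ideal. By Proposition~\ref{proposition:HH} and
Remark~\ref{remark:criterion}, the first two assertions therefore reduce to
showing that a pair $c,\xi$ as in the remark can be replaced by a
homogeneous pair with $c\in\Rees$. Both local rings lie in the fraction
field of $\Rees$, so clearing a denominator gives $c\in\Rees$. Let $c_m$
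and $\xi_n$ be the non-zero homogeneous components of $c$ and $\xi$ of
highest degree. Then $c_mF^e(\xi_n)$ is the component of $cF^e(\xi)$ in
degree $m+nq$, so it vanishes for $e\gg0$.

The last assertion follows from the remark and the formula
$bt^mF^e(\eta t^n)=bF^e(\eta)t^{m+nq}$.
\end{proof}

The next lemma is known; see~\cite[Proposition~3.2]{Velez} for the passage
from $R$ to $R[t]$. We give a direct argument, so that test elements do not
enter through a citation.

\begin{lemma}
\label{lemma:polynomial}
If one of $R$, $R[t]$ and $R[t,t^{-1}]$ is $F$-rational, then all three are.
\end{lemma}

\begin{proof}
Let $R$ be $F$-rational and $\frakQ$ a maximal ideal of $R[t]$. After
localizing $R$ at $\frakQ\cap R$, we have $\frakQ=(\frakm,g)$ with $g$
monic. Let $J$ be a parameter ideal of $R$, and suppose that the parameter
ideal $(J,g)R[t]_\frakQ$ is not tightly closed. The ideals $(J^{[q]},g^q)$
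are $\frakQ$-primary, so there are $c\neq0$ and $z\notin(J,g)$ in $R[t]$
with $cz^q\in(J^{[q]},g^q)$ for $q\gg0$. Changing $z$ modulo $(J,g)$, we
may assume that $\deg z<\deg g$ and that the leading coefficient of $z$ is
not in $J$. For $q>\deg c$, the degree of $cz^q$ is less than that of the
monic polynomial $g^q$. Hence $cz^q\in J^{[q]}R[t]$ for $q\gg0$. The leading
coefficient of $z$ then lies in $J^*=J$, a contradiction. So $R[t]$ is
$F$-rational.

If $R[t]$ is $F$-rational, so is its localization $R[t,t^{-1}]$. If
$R[t,t^{-1}]$ is $F$-rational and $J$ is a parameter ideal of $R$, then
$(J,t-1)$ is tightly closed in $R[t,t^{-1}]_{(\frakm,t-1)}$, so it contains
$J^*$. Setting $t=1$ gives $J^*=J$.
\end{proof}

\section{Rees algebras}
\label{section:rees}

We compare $\Rees$ and $\Rees'$, first at $\frakM$ and $\frakN$ and then at
the other maximal ideals.

\begin{proposition}
\label{proposition:sequence}
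Suppose that $R$ is $F$-rational. For every $i$ there is an exact sequence
of graded $\Rees$-modules
\begin{equation}
\label{equation:ses}
0\to\HH^{i-1}_\frakm(R)[t]\stackrel{\alpha}{\to}\HH^i_\frakN(\Rees')
\stackrel{\beta}{\to}\HH^i_\frakM(\Rees)\to0
\end{equation}
whose maps preserve degrees and commute with $F$. Moreover,
$\HH^{d+1}_\frakM(\Rees)_n=0$ for all $n\geq0$.
\end{proposition}

The final assertion is classical (see~\cite{GN}), but it takes only a few
lines to include.

\begin{proof}
The graded $\Rees'$-module
\[
L:=R[t,t^{-1}]/\Rees'=\bigoplus_{n\geq1}(R/I^n)t^n=R[t]/\Rees
\]
has a Frobenius action induced by the $p$th power map. We have
$L_{t^{-1}}=0$, so adjoining $t^{-1}$ to a set of generators of $\frakM$
does not change the \v Cech complex of $L$. On the other hand,
$t^{-1}\in\frakN$ is a unit of $R[t,t^{-1}]$, so all the modules
$\HH^i_\frakN(R[t,t^{-1}])$ vanish. This gives $\Rees'$-linear isomorphisms
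\[
\HH^{i-1}_\frakM(L)=\HH^{i-1}_\frakN(L)\simeq\HH^i_\frakN(\Rees'),
\]
the second being a connecting map. The long exact sequence of
$0\to\Rees\to R[t]\to L\to0$ with support in $\frakM$ thus reads
\[
\cdots\to\HH^{i-1}_\frakm(R)[t]\stackrel{\alpha}{\to}\HH^i_\frakN(\Rees')
\stackrel{\beta}{\to}\HH^i_\frakM(\Rees)\stackrel{\rho}{\to}
\HH^i_\frakm(R)[t]\to\cdots.
\]
Its maps preserve degrees and commute with $F$, by
Discussion~\ref{discussion:frobenius}.

To obtain~\eqref{equation:ses} we show that $\rho=0$. As $R$ is
Cohen-Macaulay, only $i=d$ matters. By
Observation~\ref{observation:artinian}, choose $N>0$ such that
$\HH^d_\frakM(\Rees)$ and $\HH^{d+1}_\frakM(\Rees)$ vanish in degrees
$\geq N$. The image of $\rho$ is an $F$-stable graded submodule of
$\HH^d_\frakm(R)[t]$ concentrated in degrees $0,\dots,N-1$, so it is killed
by $I^Nt^N\neq0$. Since $\HH^d_\frakm(R)[t]$ satisfies~\eqref{star}, this
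image is zero.

For the final assertion, take $i=d+1$ and $n\geq0$. Multiplication by
$t^{-1}$ is surjective on $\HH^{d+1}_\frakN(\Rees')$, because
$\dim\Rees'_\frakN/(t^{-1})=d$, and $\alpha$ is surjective in degree $n+N$.
Hence
\[
\HH^{d+1}_\frakN(\Rees')_n
=t^{-N}\HH^{d+1}_\frakN(\Rees')_{n+N}
=t^{-N}\alpha\bigl(\HH^d_\frakm(R)t^{n+N}\bigr)
=\alpha\bigl(\HH^d_\frakm(R)t^n\bigr),
\]
where the last equality holds because $R[t]\to L$ factors through the
$\Rees'$-linear map $R[t,t^{-1}]\to L$. So the cokernel
$\HH^{d+1}_\frakM(\Rees)$ of $\alpha$ vanishes in degree $n$.
\end{proof}

\begin{lemma}
\label{lemma:otherPoints}
The local ring of $\Rees$ at a maximal ideal other than $\frakM$ is a
localization of $\Rees'$. The local ring of $\Rees'$ at a maximal ideal
other than $\frakN$ is a localization of $\Rees$ or of $R[t,t^{-1}]$.
\end{lemma}

\begin{proof}
The rings $\Rees/\Rees_+=R$ and $\Rees'/(\Rees_+,t^{-1})=R/I$ are local. So
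the maximal ideal in question omits a homogeneous $f\in\Rees_+$ or, in the
second case, possibly $t^{-1}$ instead. Now $\Rees_f=\Rees'_f$, since
$t^{-1}f\in\Rees$, and $\Rees'_{t^{-1}}=R[t,t^{-1}]$.
\end{proof}

\section{Theorem~\protect{\ref{theorem:main}}}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\Rees'$ is $F$-rational, then so is its localization $R[t,t^{-1}]$.
Thus, by Lemma~\ref{lemma:polynomial}, under either condition both $R$ and
$R[t,t^{-1}]$ are $F$-rational. Since $F$-rationality localizes,
Lemma~\ref{lemma:otherPoints} leaves us to prove that $\Rees'_\frakN$ is
$F$-rational if and only if $\Rees_\frakM$ is.

For $i\leq d$ the first term of~\eqref{equation:ses} is zero, so one of
these two local rings is Cohen-Macaulay if and only if the other is. For
$i=d+1$, write the sequence as
\[
0\to\HH^d_\frakm(R)[t]\stackrel{\alpha}{\to}H'\stackrel{\beta}{\to}H\to0.
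\]
By Lemma~\ref{lemma:star}, it remains to show that $H'$
satisfies~\eqref{star} if and only if $H$ does. Let $c$ be a non-zero
homogeneous element of $\Rees$.

\underline{\eqref{main:ext} $\implies$ \eqref{main:rees}}:
Assume~\eqref{star} for $H'$, and let $\xi\in H_n$ satisfy $cF^e(\xi)=0$
for $e\gg0$. Since $H$ vanishes in non-negative degrees, we may assume that
$n<0$. Write $\xi=\beta(\xi')$ with $\xi'\in H'_n$. For $e\gg0$, the
element $cF^e(\xi')$ lies in $\ker\beta$ and has degree $\deg c+nq<0$. But
$\ker\beta\simeq\HH^d_\frakm(R)[t]$ vanishes in negative degrees. So
$cF^e(\xi')=0$ for $e\gg0$, whence $\xi'=0$ and $\xi=0$.

\underline{\eqref{main:rees} $\implies$ \eqref{main:ext}}:
Assume~\eqref{star} for $H$, and let $\xi'\in H'$ be homogeneous with
$cF^e(\xi')=0$ for $e\gg0$. Then $cF^e(\beta(\xi'))=0$ for $e\gg0$, so
$\beta(\xi')=0$ and $\xi'=\alpha(\zeta)$ for a homogeneous $\zeta$. As
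$\alpha$ is injective, $cF^e(\zeta)=0$ for $e\gg0$. Since
$\HH^d_\frakm(R)[t]$ satisfies~\eqref{star}, we get $\zeta=0$ and $\xi'=0$.
\end{proof}

\begin{remark}
The argument does not use that $\Rees$ is generated in degree one. Let
$R=I_0\supseteq I_1\supseteq\cdots$ be ideals with
$I_mI_n\subseteq I_{m+n}$ and $0\neq I_1\subseteq\frakm$, such that
$S=\bigoplus_{n\geq0}I_nt^n$ is a finitely generated $R$-algebra. With
$I_n$ in place of $I^n$, the same proof shows that $S[t^{-1}]$ is
$F$-rational if and only if $R$ and $S$ are.
\end{remark}

\end{document}
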